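\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\graph}{\mathcal{G}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Code}{\mathsf{C}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ff}{\mathbb{F}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\alp}{\mathsf{a}}
\newcommand{\bet}{\mathsf{b}}

\title{Correcting Errors up to Half the Designed Distance in Nonbinary Expander Codes with Linear Programming}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The linear-programming decoder for expander codes over an arbitrary finite field is shown to correct every error pattern of weight less than half the designed distance. For good expanders, this is a fraction of approximately $\frac12\delta_A\delta_B$ of the symbols, where $\delta_A$ and $\delta_B$ are the relative minimum distances of the constituent codes. This doubles the previous guarantee and answers a question of Skachek. The result holds whenever the designed distance is positive, and it extends to erasures and to symbol reliabilities. It is also shown that no decoder has a larger unique-decoding guarantee in terms of $\delta_A$, $\delta_B$ and the second eigenvalue of the graph.
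\end{abstract}

\section{Introduction}

Codes defined by a graph and short constituent codes were introduced by Tanner~\cite{Tanner}. Sipser and Spielman~\cite{SS} showed that, when the graph is an expander, such codes correct a constant fraction of adversarial errors in linear time. On bipartite expanders, Z\'emor~\cite{Zemor} raised this fraction to about a quarter of the designed relative distance. Decoders in the style of generalized minimum distance (GMD) decoding later brought it close to one half~\cite{SR,BZ2,RS}.

Linear-programming (LP) decoding was introduced by Feldman, Wainwright and Karger~\cite{FWK}, and it was extended to nonbinary codes in~\cite{FSBG}. Worst-case guarantees for low-density parity-check codes with strong vertex expansion appear in~\cite{FMSSW,Viderman}. For binary codes on the edges of a spectral expander, Feldman and Stein~\cite{FS} proved that the LP decoder corrects about a quarter of the designed distance. Related bounds on the pseudocodeword weight were given by Kelley and Sridhara~\cite{KS}.

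The work closest to ours is that of Skachek~\cite{Skachek}, which treats every finite field. Let $\gamma$ be the normalized second eigenvalue of the graph. The main theorem of~\cite{Skachek} states that the LP decoder corrects a fraction
\begin{equation}
\frac{\theta_A\theta_B-2\gamma\sqrt{\theta_A\theta_B}}{4(1-\gamma)}
\label{eq:old}
\end{equation}
of errors, provided that $\gamma\le\frac12\sqrt{\theta_A\theta_B}$. Here $\theta_A<\delta_A$ and $\theta_B<\delta_B$ are obtained by rounding. To our knowledge, this bound has not been improved. It was asked in~\cite{Skachek} whether LP methods can reach a fraction close to $\frac12\delta_A\delta_B$.

In this work, we show that the same decoder, with no modification, corrects any fraction of errors below
\begin{equation}
\frac12\cdot\frac{\delta_A\delta_B-\gamma\sqrt{\delta_A\delta_B}}{1-\gamma}
\label{eq:new}
\end{equation}
for every $\gamma<\sqrt{\delta_A\delta_B}$. This is exactly half of the lower bound on the relative minimum distance in~\cite{RS}. When $\delta_A\ne\delta_B$, we obtain a slightly larger radius, and we show that this radius is the best possible.

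The proofs in~\cite{FS,Skachek} construct a dual witness from an orientation of the erroneous edges. We work with the primal problem instead. We attach a potential to each vertex of a pseudocodeword, and we show that these potentials satisfy the two inequalities on which the proof of the distance bound rests. Spectral arguments were applied directly to pseudocodewords by Vontobel and Koetter~\cite{VK} for the Gaussian channel. An important ingredient here is that the local codewords in a pseudocodeword are far from each other, and not only from the transmitted word.

The paper is organized as follows. Sections~\ref{sec:code} and~\ref{sec:lp} recall the codes and the decoder. Section~\ref{sec:scaled} establishes a local property of pseudocodewords, and Section~\ref{sec:potentials} introduces the potentials. The main theorem is proved in Section~\ref{sec:main}, and its optimality in Section~\ref{sec:tight}. Section~\ref{sec:discussion} compares it with other results.

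\section{Code Construction}
\label{sec:code}

We use the construction of~\cite{BZ1}, in the notation of~\cite{Skachek}. Let $\graph=(A\cup B,E)$ be a simple connected $\Delta$-regular bipartite graph with $|A|=|B|=n>1$, and put $V=A\cup B$. The set $E(v)$ of edges at a vertex $v$ is ordered according to a fixed ordering of $V$.

Let $\code_A$ and $\code_B$ be linear codes of length $\Delta$ over a finite field $\ff$, with minimum distances $\delta_A\Delta$ and $\delta_B\Delta$. Put $\code(v)=\code_A$ for $v\in A$ and $\code(v)=\code_B$ for $v\in B$, and write $d_v$ for the minimum distance of $\code(v)$. The expander code is
\[
\Code=\bigl\{\bc\in\ff^{E}\;:\;(\bc)_{E(v)}\in\code(v)\text{ for all }v\in V\bigr\}.
\]
Its length is $|E|=\Delta n$.

Let $\gamma\Delta$ be the second largest eigenvalue of the adjacency matrix of $\graph$, so that $0\le\gamma<1$. For a real function $h$ on $V$, let $\mu_A,\sigma_A$ be its mean and standard deviation on $A$, and let $\mu_B,\sigma_B$ be those on $B$. Subtracting the means and applying the eigenvalue bound gives the standard inequality
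\begin{equation}
\frac1{|E|}\sum_{\{u,v\}\in E}h_uh_v\le\mu_A\mu_B+\gamma\sigma_A\sigma_B .
\label{eq:mixing}
\end{equation}

\emph{Definition:} Suppose that $\gamma<\sqrt{\delta_A\delta_B}$. The \emph{designed relative distance} $\delta^*$ is the smallest positive solution $\rho$ of
\begin{equation}
\delta_A\delta_B-\rho=\gamma\sqrt{(\delta_A-\rho)(\delta_B-\rho)} .
\label{eq:designed}
\end{equation}

The left-hand side of~(\ref{eq:designed}) is the larger one at $\rho=0$, and it vanishes at $\rho=\delta_A\delta_B$. Hence $\delta^*$ exists, $\delta^*\le\delta_A\delta_B$, and the left-hand side is strictly larger for $0\le\rho<\delta^*$. Since $\sqrt{(\delta_A-\delta^*)(\delta_B-\delta^*)}\le\sqrt{\delta_A\delta_B}-\delta^*$, we have
\begin{equation}
\delta^*\ge\frac{\delta_A\delta_B-\gamma\sqrt{\delta_A\delta_B}}{1-\gamma},
\label{eq:RS}
\end{equation}
with equality when $\delta_A=\delta_B$. The right-hand side of~(\ref{eq:RS}) is the distance bound of~\cite{RS}. As a bound on the minimum distance, $\delta^*$ is what the argument of~\cite{RS} gives when the sharper inequality of Lemma~3.2 there is used.

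\section{Linear-Programming Decoder}
\label{sec:lp}

The decoder has a variable $f_e^{(\alpha)}$ for each $e\in E$ and $\alpha\in\ff$, and a variable $w_{v,\bb}$ for each $v\in V$ and $\bb\in\code(v)$. The polytope $\cQ$ consists of the nonnegative pairs $(\bff,\bw)$ such that
\begin{align}
\sum_{\bb\in\code(v)}w_{v,\bb}&=1 &&\text{for all } v\in V, \label{eq:Q1}\\
\sum_{\bb\in\code(v)\,:\,b_e=\alpha}w_{v,\bb}&=f_e^{(\alpha)} &&\text{for all } v\in V,\ e\in E(v),\ \alpha\in\ff. \label{eq:Q2}
\end{align}
We refer to its points as \emph{pseudocodewords}. For $\bc\in\Code$, let $\Xi(\bc)$ be the vector $\bff$ in which $f_e^{(\alpha)}$ is $1$ for $\alpha=c_e$ and $0$ otherwise. It extends to a point of $\cQ$ by setting $w_{v,\bb}=1$ for $\bb=(\bc)_{E(v)}$.

Given a received word $\by\in\ff^E$ and \emph{reliabilities} $\eta_e\in[0,1]$, the decoder solves the problem
\begin{equation}
\text{maximize}\quad\sum_{e\in E}\eta_e\,f_e^{(y_e)}\qquad\text{subject to}\quad(\bff,\bw)\in\cQ .
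\label{eq:LP}
\end{equation}
It outputs $\bc$ if the solution has $\bff=\Xi(\bc)$, and it reports a failure if $\bff$ is not integral. An erasure is represented by $\eta_e=0$.

The objective function in~\cite{Skachek} equals $\sum_e(2f_e^{(y_e)}-1)$ on $\cQ$. Thus, the decoder of~\cite{Skachek} is the case in which all $\eta_e$ are equal to $1$.

\section{Scaled Pseudocodewords}
\label{sec:scaled}

In this section and the next, $\graph$ may be any finite simple graph, and $d_v$ may be any positive lower bound on the minimum distance of $\code(v)$. Fix a codeword $\bc\in\Code$, a point $(\bff,\bw)\in\cQ$, and a \emph{scale} $t\ge0$.

Call $\bb\in\code(v)$ \emph{wrong} if $\bb\ne(\bc)_{E(v)}$, and define its \emph{mass} to be $t\,w_{v,\bb}$. Let $x_v$ be the total mass of the wrong codewords at $v$. Let $\omega_v$ be the maximum of $1$ and the masses of these codewords. Put
\[
p_e=t\bigl(1-f_e^{(c_e)}\bigr),\qquad
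r_e=t\max_{\alpha\ne c_e}f_e^{(\alpha)},\qquad
X_v=\frac1{d_v}\sum_{e\in E(v)}p_e .
\]
By~(\ref{eq:Q1}) and~(\ref{eq:Q2}), at either endpoint of $e$, the number $p_e$ is the total mass of the wrong codewords with $b_e\ne c_e$. Likewise, $r_e$ is the largest total mass of wrong codewords that share one symbol $b_e\ne c_e$. Each wrong codeword differs from $\bc$ on at least $d_v$ edges, and so
\begin{equation}
r_e\le p_e\le x_v\le X_v\qquad\text{for all } e\in E(v).
\label{eq:chain}
\end{equation}
Finally, define
\[
m_e=\min\{1,\;p_e,\;2-r_e\},\qquad
\pi_{v,e}=\min\{1,\;p_e,\;1+\omega_v-r_e\}.
\]

The sum $\sum_em_e$, which may have negative terms, will serve as the distance from $\bc$ to the pseudocodeword. If $\bff=\Xi(\bc')$ and $t=1$, it is the Hamming distance between $\bc$ and $\bc'$.

\begin{lemma}
\label{lem:pair}
If $1\le X_v\le2$, then
\[
\sum_{e\in E(v)}\pi_{v,e}\ge d_v\qquad\text{and}\qquad\sum_{e\in E(v)}m_e\ge(2-\omega_v)\,d_v .
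\]
\end{lemma}

\begin{IEEEproof}
We omit the subscript $v$. By~(\ref{eq:chain}), $x\le2$. There are three cases.

\emph{Case 1: $x<1$.} Then $\omega=1$ and $m_e=\pi_e=p_e$. Both sums are equal to $Xd\ge d$.

\emph{Case 2: $x\ge1$ and $\omega=1$.} Then $m_e=\pi_e$. Assign the mass $2-x$ to the codeword $(\bc)_{E(v)}$. Now the masses add up to $2$, and none of them exceeds $1$. We draw two codewords by systematic sampling~\cite{Madow}, as follows.

Partition a circle of length $2$ into half-open arcs, one for each codeword, whose lengths are the masses. Let $\bb$ and $\bb'$ be the codewords at a uniformly random point and at its antipode. Then $\bb\ne\bb'$, and each codeword belongs to the pair with probability equal to its mass.

If $b_e\ne b'_e$, then any given symbol differs from at least one of $b_e$ and $b'_e$. The expected number of members of the pair that differ from $c_e$ at $e$ is $p_e$. For the symbol that attains $r_e$, the corresponding expectation is $2-r_e$. Therefore, $\Pr[b_e\ne b'_e]\le m_e$. Since $\bb$ and $\bb'$ always differ on at least $d$ edges, we obtain $\sum_em_e\ge d$.

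\emph{Case 3: $\omega>1$.} Let $\bb^*$ be the wrong codeword of mass $\omega$, and let $S=\{e\in E(v):b^*_e\ne c_e\}$, so that $|S|\ge d$. The other wrong codewords have total mass $x-\omega<1$. Let $\nu_e$ be the total mass of those among them that differ from $\bb^*$ at $e$. Then $\nu_e\le x-\omega$ and $\sum_e\nu_e\ge(x-\omega)d$. Moreover,
\begin{equation}
r_e=x-\nu_e\ge\omega\quad\text{for } e\in S,\qquad\quad p_e=\nu_e<1\quad\text{for } e\notin S .
\label{eq:dominant}
\end{equation}
Hence $m_e=\pi_e=\nu_e$ outside $S$. On $S$, we have $m_e=2-x+\nu_e$ and $\pi_e=m_e+\omega-1$. It follows that
\[
\sum_em_e\ge(2-x)d+(x-\omega)d=(2-\omega)d,\qquad
\sum_e\pi_e\ge(2-\omega)d+(\omega-1)d=d .
\]
\end{IEEEproof}

\section{Vertex Potentials}
\label{sec:potentials}

Consider the continuous nondecreasing function
\[
\psi(p)=\begin{cases}
1-\sqrt{1-p} & \text{if } 0\le p\le1,\\
\max\{1,\,2p-2\} & \text{if } 1\le p\le2,\\
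p & \text{if } p\ge2 .
\end{cases}
\]
It satisfies
\begin{equation}
p=\psi(p)\bigl(2-\psi(p)\bigr)\quad\text{for } p\le1,\qquad\quad
2p\le2+\psi(p)\quad\text{for } 1\le p\le2 .
\label{eq:psi}
\end{equation}

\emph{Definition:} The \emph{potential} of a vertex $v$ is
\[
h_v=\begin{cases}
\psi(X_v) & \text{if } X_v\le1,\\
\max\bigl\{\psi(X_v),\;1+\sqrt{\omega_v-1}\,\bigr\} & \text{if } X_v\ge1 .
\end{cases}
\]

The two expressions agree at $X_v=1$, because then $\omega_v=1$. Thus, $h_v$ is a continuous function of $t$ that vanishes at $t=0$. For $X_v\ge2$ we have $1+\sqrt{\omega_v-1}\le1+\sqrt{X_v-1}\le X_v$, and so $h_v=X_v$. Also, by~(\ref{eq:chain}),
\begin{equation}
h_v\ge\psi(p_e)\qquad\text{for all } e\in E(v).
\label{eq:floor}
\end{equation}

If $\bff=\Xi(\bc')$ and $t=1$, then $h_v$ vanishes exactly at the vertices where $\bc$ and $\bc'$ agree, and it equals $1$ where they differ on exactly $d_v$ edges. The next two lemmas replace the two edge counts in the usual proof of the distance bound.

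\begin{lemma}
\label{lem:first}
For every vertex $v$,
\[
\sum_{e\in E(v)}m_e\ge d_v\,(2h_v-h_v^2).
\]
\end{lemma}

\begin{IEEEproof}
We omit the subscript $v$. If $X\le1$, then $m_e=p_e$, and the sum equals $dX=d(2h-h^2)$ by~(\ref{eq:psi}).

If $1\le X\le2$, then $(h-1)^2\ge\omega-1$. Hence $2h-h^2\le2-\omega$, and Lemma~\ref{lem:pair} applies.

If $X\ge2$, then~(\ref{eq:chain}) gives $m_e\ge\min\{p_e,2-p_e\}\ge p_e(2-X)/X$. The sum is then at least $d(2-X)\ge dX(2-X)=d(2h-h^2)$.
\end{IEEEproof}

\begin{lemma}
\label{lem:second}
The potentials satisfy
\[
\sum_{v\in V}d_v\,h_v^2\le2\sum_{\{u,v\}\in E}h_uh_v .
\]
\end{lemma}

\begin{IEEEproof}
Say that an edge $e\in E(v)$ is \emph{high at $v$} if $r_e\ge1$ and $h_v\le1+\sqrt{r_e-1}$. Put
\[
s_{v,e}=\begin{cases}
1+\sqrt{r_e-1} & \text{if $e$ is high at $v$},\\
\psi(p_e) & \text{otherwise},
\end{cases}
\qquad\quad
\lambda_{v,e}=h_v^2-(h_v-s_{v,e})^2 .
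\]
It suffices to prove that
\begin{align}
\lambda_{u,e}+\lambda_{v,e}&\le2h_uh_v &&\text{for every edge } e=\{u,v\}, \label{eq:edge}\\
\sum_{e\in E(v)}\lambda_{v,e}&\ge d_vh_v^2 &&\text{for every vertex } v. \label{eq:vertex}
\end{align}

Inequality~(\ref{eq:edge}) is equivalent to
\[
(h_v-h_u)^2\le(h_u-s_{u,e})^2+(h_v-s_{v,e})^2 .
\]
Assume that $h_u\le h_v$. If $e$ is high at $v$, then it is also high at $u$, and $h_u\le h_v\le s_{u,e}$. Otherwise, $s_{v,e}\le h_u\le h_v$ by~(\ref{eq:floor}). In both situations, one of the two terms on the right is already at least $(h_v-h_u)^2$.

We turn to~(\ref{eq:vertex}), and we omit the subscript $v$. When $X\ge1$, write $h=1+a$, where $a\ge0$. We first claim that, for $X\ge1$,
\begin{equation}
\lambda_e\ge(1-a)\min\{1,p_e\}+2ap_e\qquad\text{if $e$ is not high and } p_e\le2 .
\label{eq:nothigh}
\end{equation}
Indeed, if $p_e\le1$, then $p_e=2s_e-s_e^2\le2s_e$, and so $\lambda_e=p_e+2as_e\ge(1+a)p_e$. If $1\le p_e\le2$, write $s_e=1+\beta$. Then $0\le\beta\le a$ by~(\ref{eq:floor}), and $2p_e\le3+\beta$ by~(\ref{eq:psi}). Thus,
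\[
\lambda_e=1+2a+2a\beta-\beta^2\ge1+2a+a\beta\ge1-a+2ap_e ,
\]
which proves~(\ref{eq:nothigh}). We now distinguish four cases.

\emph{Case 1: $X\le1$.} A high edge must have $r_e=p_e=1$, so $s_e=\psi(p_e)\le h\le1$ for every edge. By~(\ref{eq:psi}),
\[
(2-h)\lambda_e-hp_e=s_e\bigl[(2-h)(2h-s_e)-h(2-s_e)\bigr]=2s_e(h-s_e)(1-h)\ge0 .
\]
Since $\sum_ep_e=dX=dh(2-h)$, summing over $e$ gives~(\ref{eq:vertex}).

\emph{Case 2: $X\ge2$.} Here $h=X$ and $a\ge1$. We show that $\lambda_e\ge hp_e$ for every edge.
\begin{itemize}
\item If $e$ is high, then $h\le s_e\le1+\sqrt{X-1}\le h$, and so $\lambda_e=h^2\ge hp_e$.
\item If $e$ is not high and $p_e\ge2$, then $\lambda_e=p_e(2h-p_e)\ge hp_e$.
\item If $e$ is not high and $p_e\le2$, then~(\ref{eq:nothigh}) and $1-a\le0$ give $\lambda_e\ge(1-a)p_e+2ap_e=hp_e$.
\end{itemize}
Therefore, $\sum_e\lambda_e\ge hdX=dh^2$.

\emph{Case 3: $1<X<2$ and $h=\psi(X)$.} Here $a=\max\{0,2X-3\}<1$, which implies $2aX=a^2+3a$. Moreover, $\omega\le1+a^2$ by the definition of $h$. We show that every edge satisfies
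\begin{equation}
\lambda_e\ge(1-a)\pi_e+2ap_e .
\label{eq:mix}
\end{equation}
If $e$ is not high, this follows from~(\ref{eq:nothigh}). If $e$ is high, write $s_e=1+\beta$, so that $r_e=1+\beta^2$ and $a\le\beta<1$. Then $\pi_e\le1-(\beta^2-a^2)$ and $p_e\le X$. Hence
\[
(1-a)\pi_e+2ap_e\le h^2-(1-a)(\beta^2-a^2)\le h^2-(\beta-a)^2=\lambda_e ,
\]
where the second inequality holds because $(1-a)(\beta+a)-(\beta-a)=a(2-a-\beta)\ge0$. Summing~(\ref{eq:mix}) and using Lemma~\ref{lem:pair}, we obtain
\[
\sum_e\lambda_e\ge(1-a)d+2aXd=(1+a)^2d .
\]

\emph{Case 4: $1<X<2$ and $h>\psi(X)$.} Here $\omega=1+a^2>1$. Let $S$ be as in Case~3 of Lemma~\ref{lem:pair}. By~(\ref{eq:dominant}), each edge $e\in S$ is high. Writing $s_e=1+\beta$ with $\beta\ge a$, we have
\[
\lambda_e=h^2-(\beta-a)^2\ge h^2-(\beta^2-a^2)=h^2+\omega-r_e\ge h^2-1+\pi_e .
\]
An edge $e\notin S$ has $p_e<1$, so it is not high, and $\lambda_e\ge p_e\ge\pi_e$ by~(\ref{eq:nothigh}). By Lemma~\ref{lem:pair},
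\[
\sum_e\lambda_e\ge(h^2-1)|S|+d\ge dh^2 .
\]
This completes the proof of~(\ref{eq:vertex}).
\end{IEEEproof}

\section{Correcting Errors up to Half the Designed Distance}
\label{sec:main}

We return to the graph and the code of Section~\ref{sec:code}. The expansion of the graph is used only in the following proposition.

\begin{proposition}
\label{prop:distance}
Assume that $\gamma<\sqrt{\delta_A\delta_B}$. Let $\bc\in\Code$, and let $(\bff,\bw)\in\cQ$ with $\bff\ne\Xi(\bc)$. For every $\rho\in(0,\delta^*)$, there is a scale $t>0$ at which
\[
\sum_{e\in E}m_e>\rho\,\Delta n .
\]
\end{proposition}

\begin{IEEEproof}
Put $\alp=\rho/\delta_A$ and $\bet=\rho/\delta_B$. Since $\rho<\delta_A\delta_B$, we have $\alp<\delta_B\le1$ and $\bet<\delta_A\le1$. Hence the numbers
\[
g_A=\frac{\delta_A-\bet}{1-\alp},\qquad g_B=\frac{\delta_B-\alp}{1-\bet}
\]
are positive. They satisfy
\begin{equation}
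(\delta_A-g_A)(1-\alp)=\bet-\rho\ge0,\qquad(\delta_B-g_B)(1-\bet)=\alp-\rho\ge0 ,
\label{eq:g}
\end{equation}
and, because $\rho<\delta^*$,
\begin{equation}
g_Ag_B=\frac{(\delta_A\delta_B-\rho)^2}{(\delta_A-\rho)(\delta_B-\rho)}>\gamma^2 .
\label{eq:gg}
\end{equation}

Let $\mu_A,\sigma_A,\mu_B,\sigma_B$ be the means and standard deviations of the potentials. Some edge has $f_e^{(c_e)}<1$, and the potential of its endpoint in $A$ tends to infinity with $t$. By continuity, we can choose $t>0$ such that $\mu_A=\alp$.

Suppose that $\sum_em_e\le\rho\Delta n$ at this scale. Summing Lemma~\ref{lem:first} over $A$, and separately over $B$, gives
\begin{equation}
\sigma_A^2\ge\alp(1-\alp)>0,\qquad\mu_B^2+\sigma_B^2\ge2\mu_B-\bet .
\label{eq:moments}
\end{equation}
On the other hand, Lemma~\ref{lem:second} and~(\ref{eq:mixing}) give
\[
\delta_A(\mu_A^2+\sigma_A^2)+\delta_B(\mu_B^2+\sigma_B^2)\le2\mu_A\mu_B+2\gamma\sigma_A\sigma_B<2\mu_A\mu_B+g_A\sigma_A^2+g_B\sigma_B^2 ,
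\]
where the strict inequality follows from~(\ref{eq:gg}) and $\sigma_A>0$. We rewrite this as
\begin{equation}
\bigl[\delta_A\alp^2+(\delta_A-g_A)\sigma_A^2\bigr]+\bigl[g_B\mu_B^2+(\delta_B-g_B)(\mu_B^2+\sigma_B^2)\bigr]<2\alp\mu_B .
\label{eq:contra}
\end{equation}

By~(\ref{eq:g}) and~(\ref{eq:moments}), the first bracket is at least $\alp\rho+\alp(\bet-\rho)=\alp\bet$. Using also $\mu_B^2\ge\bet(2\mu_B-\bet)$, we see that the second bracket is at least
\[
\bigl(\delta_B-g_B(1-\bet)\bigr)(2\mu_B-\bet)=\alp(2\mu_B-\bet).
\]
The two lower bounds add up to $2\alp\mu_B$, which contradicts~(\ref{eq:contra}).
\end{IEEEproof}

We can now state our main result. Its condition~(\ref{eq:GMD}) is Forney's GMD criterion~\cite{Forney} for a code of minimum distance $\delta^*\Delta n$.

\begin{theorem}
\label{thm:main}
Assume that $\gamma<\sqrt{\delta_A\delta_B}$. Let $\bc\in\Code$ and $\by\in\ff^E$, and suppose that the reliabilities $\eta_e\in[0,1]$ satisfy
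\begin{equation}
\sum_{e\,:\,y_e=c_e}(1-\eta_e)+\sum_{e\,:\,y_e\ne c_e}(1+\eta_e)<\delta^*\Delta n .
\label{eq:GMD}
\end{equation}
Then every optimal solution of~(\ref{eq:LP}) has $\bff=\Xi(\bc)$. In particular, the LP decoder of~\cite{Skachek} corrects every pattern of fewer than $\frac12\delta^*\Delta n$ errors, and hence every pattern of fewer than
\[
\frac{\delta_A\delta_B-\gamma\sqrt{\delta_A\delta_B}}{2(1-\gamma)}\cdot\Delta n
\]
errors.
\end{theorem}

\begin{IEEEproof}
Suppose that some $(\bff,\bw)\in\cQ$ with $\bff\ne\Xi(\bc)$ has an objective value at least that of $\Xi(\bc)$. This means that
\[
\sum_{e\,:\,y_e\ne c_e}\eta_ef_e^{(y_e)}\ge\sum_{e\,:\,y_e=c_e}\eta_e\bigl(1-f_e^{(c_e)}\bigr).
\]
Consequently, at every scale $t$,
\begin{equation}
\sum_{e\,:\,y_e\ne c_e}\eta_er_e\ge\sum_{e\,:\,y_e=c_e}\eta_ep_e .
\label{eq:fail}
\end{equation}
A minimum is at most any convex combination of its arguments. We therefore have
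\[
m_e\le1-\eta_e+\eta_ep_e\qquad\text{and}\qquad m_e\le1+\eta_e-\eta_er_e .
\]
Use the first bound when $y_e=c_e$ and the second when $y_e\ne c_e$. By~(\ref{eq:fail}), at every scale, $\sum_em_e$ is at most the left-hand side of~(\ref{eq:GMD}). This contradicts Proposition~\ref{prop:distance} for $\rho$ sufficiently close to $\delta^*$.

The last assertion follows by taking all $\eta_e=1$ and using~(\ref{eq:RS}).
\end{IEEEproof}

Taking $\eta_e\in\{0,1\}$ gives the following corollary.

\begin{corollary}
If $\gamma<\sqrt{\delta_A\delta_B}$, then the decoder~(\ref{eq:LP}) corrects any $\tau$ errors together with any $\varepsilon$ erasures, provided that $2\tau+\varepsilon<\delta^*\Delta n$.
\end{corollary}

Since Lemmas~\ref{lem:first} and~\ref{lem:second} hold for all graphs, the original codes of~\cite{SS} can be handled in the same way.

\begin{theorem}
\label{thm:nonbip}
Let $\graph=(V,E)$ be a $\Delta$-regular graph, not necessarily bipartite, with second largest eigenvalue $\gamma\Delta$. Suppose that every constituent code has minimum distance at least $\delta\Delta$, where $\max\{0,\gamma\}<\delta\le1$. Then the LP decoder corrects every pattern of fewer than
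\[
\frac{\delta(\delta-\gamma)}{2(1-\gamma)}\cdot|E|
\]
errors.
\end{theorem}

\begin{IEEEproof}
Take $d_v=\delta\Delta$, and let $(\bff,\bw)\in\cQ$ with $\bff\ne\Xi(\bc)$. Let $\mu$ and $\sigma$ be the mean and standard deviation of the potentials on $V$. Choose $t$ such that $\mu=(\delta-\gamma)/(1-\gamma)$.

Lemma~\ref{lem:second} and the eigenvalue bound give $\delta(\mu^2+\sigma^2)\le\mu^2+\gamma\sigma^2$. Equivalently,
\[
\mu^2+\sigma^2\le\frac{1-\gamma}{\delta-\gamma}\,\mu^2=\mu .
\]
Summing Lemma~\ref{lem:first} over $V$ now yields $\sum_em_e\ge\delta\mu|E|$. As in the proof of Theorem~\ref{thm:main}, the objective value of $\bff$ can be at least that of $\Xi(\bc)$ only if twice the number of errors is at least $\sum_em_e$.
\end{IEEEproof}

\section{Optimality of the Decoding Radius}
\label{sec:tight}

Fix $\delta_A,\delta_B\in(0,1)$, and consider
\[
\Gamma(\rho)=\frac{\delta_A\delta_B-\rho}{\sqrt{(\delta_A-\rho)(\delta_B-\rho)}},\qquad 0\le\rho\le\delta_A\delta_B .
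\]
Both $(\delta_A\delta_B-\rho)/(\delta_A-\rho)$ and $(\delta_A\delta_B-\rho)/(\delta_B-\rho)$ are strictly decreasing. Hence $\Gamma$ decreases strictly from $\sqrt{\delta_A\delta_B}$ to $0$, and a graph with $\gamma=\Gamma(\rho)$ has $\delta^*=\rho$.

We use the following consequence of Friedman's theorem~\cite{Friedman}. For every $r\ge3$ and every sufficiently large even $L$, there is a simple $r$-regular graph on $L$ vertices whose eigenvalues, apart from one eigenvalue $r$, have absolute value at most $3\sqrt r$.

\begin{theorem}
\label{thm:tight}
Let $\delta_A,\delta_B\in(0,1)$ and $\rho\in(0,\delta_A\delta_B)$ be rational. For infinitely many $\Delta$, there are arbitrarily large connected $\Delta$-regular bipartite graphs with $\gamma=\Gamma(\rho)$ and with the following property. Any linear codes $\code_A$ and $\code_B$ of length $\Delta$ and relative minimum distances $\delta_A$ and $\delta_B$ can be replaced by equivalent codes so that $\Code$ contains a word of weight $\delta^*\Delta n$.
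\end{theorem}

\begin{IEEEproof}
Put $\alp=\rho/\delta_A$ and $\bet=\rho/\delta_B$, so that $\alp\bet<\rho<\min\{\alp,\bet\}$ and $\alp,\bet<1$. Choose a positive integer $k$ for which $\alp k$ and $\bet k$ are integers. Let $\xi\in\mathbb{R}^k$ have its first $\alp k$ entries equal to $1/\alp$ and the others equal to $-1/(1-\alp)$. Define $\zeta$ in the same way from $\bet$. Both vectors have zero sum.

The $k\times k$ matrix $P$ with entries
\[
P_{ij}=\frac1k\bigl(1+(\rho-\alp\bet)\,\xi_i\zeta_j\bigr)
\]
is rational, and its rows and columns sum to $1$. Its entries are positive, because $\alp\bet<\rho<\min\{\alp,\bet\}$. Its nonzero singular values are $1$ and
\[
\frac{\rho-\alp\bet}{\sqrt{\alp(1-\alp)\bet(1-\bet)}}=\Gamma(\rho).
\]

Choose $\Delta$ such that all the numbers $\Delta P_{ij}$ are integers not smaller than $3$, and such that $3k\sqrt\Delta\le\Gamma(\rho)\Delta$. For a large even $L$, let $H_{ij}$ be the adjacency matrix of a $\Delta P_{ij}$-regular graph on $L$ vertices given by Friedman's theorem. Let $\graph$ be the bipartite graph whose biadjacency matrix is the block matrix $H=(H_{ij})$. It is simple and $\Delta$-regular, with $n=kL$.

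The space of vectors that are constant on each block is invariant under $H$ and $H^{T}$, and $H$ acts on it as $\Delta P$. On its orthogonal complement, the norm of $H$ is at most $3k\sqrt\Delta$. Therefore, $\gamma=\Gamma(\rho)<1$. In particular, $\graph$ is connected and $\delta^*=\rho$.

Order the vertices on each side by blocks. Let $U_A$ consist of the first $\alp k$ blocks of $A$, and let $U_B$ consist of the first $\bet k$ blocks of $B$. Between these blocks, $P_{ij}=\rho/(\alp\bet k)$. Thus, each vertex of $U_A$ has $\delta_A\Delta$ neighbors in $U_B$, and each vertex of $U_B$ has $\delta_B\Delta$ neighbors in $U_A$. The corresponding edges come first at these vertices.

After permuting and scaling coordinates, we may assume that $\code_A$ contains the word with $\delta_A\Delta$ ones followed by zeros, and similarly for $\code_B$. The indicator vector of the edges between $U_A$ and $U_B$ then belongs to $\Code$. Its weight is $\alp n\cdot\delta_A\Delta=\rho\Delta n$.
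\end{IEEEproof}

For these codes, no decoder corrects all patterns of $\lceil\delta^*\Delta n/2\rceil$ errors, while the LP decoder corrects all smaller patterns. Hence the radius in Theorem~\ref{thm:main} cannot be increased even by one error. The values $\Gamma(\rho)$ with rational $\rho$ are dense in $(0,\sqrt{\delta_A\delta_B})$. Letting $\rho\to0$ shows that the hypothesis on $\gamma$ is also sharp: the assumption $\gamma\le\sqrt{\delta_A\delta_B}$ alone guarantees no positive fraction of correctable errors.

\section{Discussion}
\label{sec:discussion}

As $\gamma\to0$, the fraction of errors corrected by the LP decoder tends to $\frac12\delta_A\delta_B$, which settles the question raised in~\cite{Skachek}. All the entries in the tables of rates versus correctable fractions in~\cite{Skachek} can therefore be doubled. For example, with Reed--Solomon constituent codes and overall rate $1/2$, the limiting fraction rises from $1.5625\%$ to $3.125\%$.

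For $\gamma>0$, the guarantee~(\ref{eq:new}) is also larger than that of the iterative GMD decoder of~\cite{RS}, which corrects any fixed fraction of errors below $(\frac12\delta_A\delta_B-\gamma\sqrt{\delta_A\delta_B})/(1-\gamma)$. That decoder has the advantage of running in linear time. Table~\ref{tab:compare} compares the three bounds, with the rounding in~(\ref{eq:old}) ignored. Both earlier guarantees vanish when $\gamma$ reaches $\frac12\sqrt{\delta_A\delta_B}$.

\begin{table}[htb]
\centering
\begin{tabular}{|l||c||c|c|c|c|c|}
\hline
$g=\gamma/\sqrt{\delta_A\delta_B}$ & general $g$ & $\to0$ & $0.1$ & $0.25$ & $0.5$ & $0.75$\\
\hline\hline
LP decoder, \cite{Skachek} & $(1-2g)/4$ & $0.25$ & $0.2$ & $0.125$ & $0$ & --\\
\hline
Iterative GMD decoder, \cite{RS} & $(1-2g)/2$ & $0.5$ & $0.4$ & $0.25$ & $0$ & --\\
\hline
LP decoder, Theorem~\ref{thm:main} & $(1-g)/2$ & $0.5$ & $0.45$ & $0.375$ & $0.25$ & $0.125$\\
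\hline
\end{tabular}
\caption{Guaranteed fraction of correctable errors, in units of $\delta_A\delta_B/(1-\gamma)$.}
\label{tab:compare}
\end{table}

For binary codes on nonbipartite graphs, the bound of~\cite{KS} on the pseudocodeword weight over the binary symmetric channel is $\delta(\frac12\delta-\gamma)|E|/(1-\gamma)$. The decoder corrects about half that many errors by this bound. In Theorem~\ref{thm:nonbip}, the factor $\frac12\delta-\gamma$ is replaced by $\delta-\gamma$.

Larger radii are known for list decoding, by different algorithms. The sum-of-squares decoder of Jeronimo, Srivastava and Tulsiani~\cite{JST} approaches the Johnson bound for the distance $\delta(\delta-\gamma)$. The decoders of~\cite{ST,JS} go beyond it when $\gamma$ is sufficiently small and the constituent codes are suitably list decodable. These results do not bound the radius of the LP decoder, and, by Theorem~\ref{thm:tight}, they cannot in general return a unique codeword at or beyond half the designed distance.

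Finally, our optimality statement concerns guarantees in terms of $\delta_A$, $\delta_B$ and $\gamma$. A particular code may have minimum distance larger than $\delta^*\Delta n$, and we do not claim that the LP decoder reaches half of that larger distance.

\end{document}
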